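\documentclass[aps,prd,10pt,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\ts}[1]{{\boldsymbol{#1}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hh}{,\qquad}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\JJ}{\mathcal{J}}

\begin{document}

\title{Uniqueness and stability of principal Killing strings in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, in any number of dimensions, principal Killing strings are the only stationary
Nambu--Goto strings that pass regularly through a non-degenerate point of the ergosurface of a
Kerr--NUT--(A)dS spacetime. We then show that the principal tensor decouples their time-dependent
perturbations, giving one master equation for each of its eigenplanes. The perturbations are
superradiant. Nevertheless, infinite principal Killing strings are mode stable for all
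five-dimensional Myers--Perry black holes, for singly spinning black holes of arbitrary spin in
$D\ge5$, and whenever two of the rotation parameters do not exceed the horizon radius. For a string
whose end is held fixed we count the growing modes exactly and give an explicit length beyond which
it is unstable.
\end{abstract}

\maketitle

\section{Introduction}

A cosmic string captured by a rotating black hole is one of the few extended relativistic systems
that can be followed analytically through a strong gravitational field. The string exerts a torque
on the black hole and slows down its rotation \cite{FS,BF}. In the presence of a negative
cosmological constant the same configuration describes a heavy quark in a rotating plasma
\cite{Ovch}. Such applications presuppose that a captured string adopts a definite stationary shape.
One therefore needs to know whether this shape has competitors, and whether its small perturbations
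can grow.

The stationary problem is well understood thanks to the principal tensor, the closed conformal
Killing--Yano 2-form that generates the hidden symmetries of the Kerr--NUT--(A)dS metrics
\cite{FKK}. The equations for a stationary string are completely integrable in all of these metrics
\cite{KF}. Boos and Frolov \cite{BF} showed, without using the field equations, that the surface
spanned by the primary Killing vector and a null eigenvector of the principal tensor is minimal in
any dimension $D$. These solutions are the principal Killing strings. That work establishes their
existence and assumes that a captured string relaxes to one of them.

Less is known about uniqueness and perturbations. Frolov, Hendy, and Larsen \cite{FHL} proved that
in the Kerr--Newman metric no other stationary string crosses the ergosurface regularly, and they
derived the perturbation equations in that four-dimensional case. Frolov and Stevens \cite{FS}
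extended the uniqueness theorem to the five-dimensional Myers--Perry metric. Xing, Levin, Gruzinov,
and Vilenkin \cite{XLGV} found, for slow rotation and low frequencies, that a Kerr black hole
amplifies waves on the string, and that this makes perturbations of captured loops grow. Stability
is thus a real issue. We are not aware of an earlier treatment of the perturbations for rotating
black holes in $D\ge5$, or of uniqueness in $D\ge6$.

In this paper we obtain four results. The first three hold in the same generality as the
construction of Ref.~\cite{BF}.
\begin{itemize}
\item[(i)] The converse of that construction is true: a stationary string that passes regularly
through a non-degenerate point of the ergosurface is a principal Killing string.
\item[(ii)] The $D-2$ coupled equations for its perturbations reduce to independent copies of one
master equation, Eq.~\eqref{master}.
\item[(iii)] If the outer end of the string is held fixed, the number of growing modes equals the
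number of zeros of the solution of one real ordinary differential equation.
\item[(iv)] Infinite principal Killing strings in Myers--Perry spacetimes are mode stable in $D=5$,
and in $D\ge6$ under the explicit condition \eqref{crit}. This condition allows arbitrarily large
rotation parameters. It does not cover all Myers--Perry black holes, and we specify the range that
remains open.
\end{itemize}

In Sec.~\ref{s2} we collect the required properties of the principal tensor and prove uniqueness.
The master equation is derived in Sec.~\ref{s3}. Section~\ref{s4} deals with superradiance and
stability of infinite strings in the Myers--Perry geometry, and Sec.~\ref{s5} with strings of finite
length. Section~\ref{s6} contains a discussion.

\section{Principal tensor and principal Killing surfaces}
\label{s2}

\subsection{Principal Killing surfaces}

We follow the conventions of Ref.~\cite{BF} and write $D=2n+\epsilon$ with $\epsilon=0,1$. The
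spacetime is assumed to carry a 2-form $\ts h$ and a vector $\ts\xi$ such that
\be\label{pt}
\nabla_c h_{ab}=g_{ca}\xi_b-g_{cb}\xi_a\hh
\mathcal{L}_{\ts\xi}\ts g=\mathcal{L}_{\ts\xi}\ts h=0\, .
\ee
We regard $\ts h$ as a linear map and work in a domain where it has real eigenvalues $\mp r$, $r>0$.
These eigenvalues are simple and their eigenvectors $\ts l_\pm$ are null. The orthogonal complement
of $\ts l_\pm$ is spacelike. There $\ts h$ has the eigenvalues $\pm ix_\mu$, $\mu=1,\dots,n-1$,
together with a zero if $\epsilon=1$. All off-shell Kerr--NUT--(A)dS metrics have these properties
\cite{FKK}. We do not require the $x_\mu$ to be distinct or non-constant, so that equal or vanishing
rotation parameters, and strings on a symmetry axis, are included.

Let us recall the construction of Ref.~\cite{BF} in a form that covers these degenerate cases. We
denote $F=-\ts\xi^2$ and let $\ts\ell$ be the ingoing eigenvector, normalized by
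\be
\ts h\cdot\ts\ell=r\ts\ell\hh (\ts\xi,\ts\ell)=-1\, .
\ee
These conditions are invariant under the flow of $\ts\xi$, hence $[\ts\xi,\ts\ell]=0$.
Differentiating the first of them along a vector $\ts Y$ and using \eqref{pt} one finds
\be\label{dl}
(\ts h-r)\cdot\nabla_{\ts Y}\ts\ell=(\nabla_{\ts Y}r)\,\ts\ell+\ts Y+(\ts Y,\ts\ell)\,\ts\xi\, .
\ee
Since the eigenvalue $r$ is simple, the kernel of $\ts h-r$ is spanned by $\ts\ell$, and $\ts\ell$
is not in its range. The choices $\ts Y=\ts\ell$ and $\ts Y=\ts\xi$ then show that
$\nabla_{\ts\ell}r=-1$ and that $\nabla_{\ts\ell}\ts\ell$ and $\nabla_{\ts\xi}\ts\ell$ are
proportional to $\ts\ell$. Scalar products with $\ts\xi$ fix the coefficients:
\be\label{basic}
\nabla_{\ts\ell}\ts\ell=0\hh
\nabla_{\ts\ell}\ts\xi=\nabla_{\ts\xi}\ts\ell=\tfrac12(\nabla_{\ts\ell}F)\,\ts\ell\, .
\ee
Thus $\ts\xi$ and $\ts\ell$ span a foliation by minimal surfaces $\Sigma_-$, the principal Killing
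surfaces. On each of them one has coordinates $(v,r)$ with
\be\label{ind}
\ts\xi=\partial_v\hh \ts\ell=-\partial_r\hh \dd\gamma^2=-F\,\dd v^2+2\,\dd v\,\dd r\, .
\ee
The outgoing surfaces $\Sigma_+$ are obtained in the same way, with $r\to-r$.

It follows from \eqref{pt} that $\nabla_{\ts\xi}\ts h=0$. The condition
$\mathcal{L}_{\ts\xi}\ts h=0$ therefore says that the antisymmetric map
$\nabla\ts\xi:\ts Y\mapsto\nabla_{\ts Y}\ts\xi$ commutes with $\ts h$. Hence it preserves the
spacelike complement of $\ts l_\pm$, and $\nabla_{\ts l_\pm}\ts\xi=\pm\kappa\,\ts l_\pm$ for some
$\kappa$. By \eqref{basic}, $\kappa=F'/2$ on $\Sigma_-$, where a prime denotes $\partial_r$. We call
a point of the ergosurface $F=0$ \emph{non-degenerate} if $\ts\xi\ne0$ and $\kappa\neq0$ there. At
such a point $\kappa$ is the surface gravity of the two-dimensional metric \eqref{ind}.

\subsection{Principal Killing surfaces are unique}

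We now prove the following statement. \emph{A smooth timelike minimal surface that is tangent to
$\ts\xi$ and contains a non-degenerate point $p$ of the ergosurface coincides near $p$ with
$\Sigma_+$ or $\Sigma_-$.} The first step is that of Ref.~\cite{FHL}. In the second step we replace
the linearized tetrad calculation used there by an exact estimate that does not depend on $D$.

Near $p$ the surface has a null tangent field $\ts k$ with $(\ts k,\ts\xi)=-1$ and
$[\ts\xi,\ts k]=0$. In terms of this field the Nambu--Goto equation reads
\be\label{ng}
F\,\nabla_{\ts k}\ts k+(\nabla_{\ts k}F)\,\ts k=2\nabla_{\ts k}\ts\xi\, .
\ee
At $p$ it shows that $\ts k$ is a real null eigenvector of $\nabla\ts\xi$. The eigenvalue cannot
vanish, because for $\kappa\ne0$ the kernel of $\nabla\ts\xi$ is spacelike. An antisymmetric map of
a Euclidean space has no non-zero real eigenvalue. Hence $\ts k$ is proportional to $\ts l_+$ or to
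$\ts l_-$ at $p$, and $\nabla_{\ts k}F\neq0$ there. The two cases are alike, so let $\ts k=\ts\ell$
at $p$.

Along the integral curve of $\ts k$ through $p$ we write $\ts k=\ts\ell+\ts q$ and $y=\ts q^2$. The
normalization conditions give $(\ts q,\ts\xi)=0$ and $(\ts q,\ts\ell)=-y/2$, so that
\be
\ts q=\ts q_\perp+\tfrac12 y\,(\ts\xi-F\ts\ell)\hh \ts q_\perp^2=y\left(1-\tfrac14Fy\right)\, .
\ee
Here $\ts q_\perp$ is orthogonal to $\ts\xi$ and $\ts\ell$, and hence spacelike. Therefore near $p$
the quantity $y$ is non-negative and comparable to the square of the coordinate norm $|\ts q|$. We
multiply \eqref{ng} by $2F\ts q$ and use \eqref{basic} together with
$(\ts q,\nabla_{\ts q}\ts\xi)=0$. The result is
\be
\nabla_{\ts k}(F^2y)=-2F^2(\ts q,\nabla_{\ts q}\ts\ell)+Fy\,\nabla_{\ts q}F\, .
\ee
Both $\ts q$ and $F$ vanish at $p$, and the zero of $F$ is simple, so $|\ts q|\le\text{const}\,|F|$
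along the curve. The right-hand side is thus bounded in modulus by a constant times $F^2y$. Since
$F^2y=0$ at $p$, Gr\"onwall's inequality gives $\ts q=0$. The curve is a principal null geodesic,
and the surface, which is its orbit under $\ts\xi$, is $\Sigma_-$.

\section{Perturbations of principal Killing strings}
\label{s3}

\subsection{Normal frame}

A small perturbation of $\Sigma_-$ is a normal vector field $\Phi$. It obeys an equation of the form
\cite{LF,Guven}
\be\label{jac}
\gamma^{AB}\mathcal{D}_A\mathcal{D}_B\Phi=\mathcal{U}\,\Phi\, ,
\ee
where $\mathcal{D}$ is the connection in the normal bundle and $\mathcal{U}$ is a symmetric matrix
built from the Riemann tensor and the extrinsic curvature. Only the symmetry of $\mathcal{U}$ will
be needed.

The vectors orthogonal to $\ts\ell$ are sums of a normal vector and a multiple of $\ts\ell$. Both
$\ts h$ and $\nabla\ts\xi$ preserve this space and the direction of $\ts\ell$. Their normal
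projections, which we call $H$ and $B$, are therefore commuting antisymmetric matrices. The
eigenvalues of $H$ are those of $\ts h$ other than $\pm r$.

We choose an orthonormal normal frame $\ts n_i$ with $\mathcal{D}_r\ts n_i=0$ and
$\mathcal{L}_{\ts\xi}\ts n_i=0$. (For parallel frames along null geodesics of these spacetimes see
Ref.~\cite{KFKC}.) In this frame
\be
\mathcal{D}_r=\partial_r\hh \mathcal{D}_v=\partial_v+B(r)\, .
\ee
Moreover, $H$ is constant. Indeed, $\nabla_{\ts\ell}\ts n_i$ is tangent to $\Sigma_-$ and orthogonal
to $\ts\ell$, hence proportional to $\ts\ell$. Also $(\nabla_{\ts\ell}\ts h)\cdot\ts n_i=0$ by
\eqref{pt}. It follows that $\nabla_{\ts\ell}(\ts n_i,\ts h\cdot\ts n_j)=0$. With a dot for
$\partial_v$, Eq.~\eqref{jac} becomes
\be\label{jac2}
(F\Phi')'+2\dot\Phi'+2B\Phi'+B'\Phi=\mathcal{U}\,\Phi\, .
\ee

\subsection{Master equation}

The matrix $\mathcal{U}$ can be found without calculating any curvature. The neighboring leaves of
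the foliation are minimal too, so they provide $D-2$ stationary solutions of \eqref{jac2}. Such a
solution is the normal part $\Phi$ of a vector $\ts Y$ that commutes with $\ts\xi$ and $\ts\ell$. By
\eqref{basic} the tangential part of $\ts Y$ does not contribute to the normal part of
$\nabla_{\ts\ell}\ts Y=\nabla_{\ts Y}\ts\ell$. Equation \eqref{dl} then gives
$\Phi'=(r-H)^{-1}\Phi$. Hence
\be\label{zero}
\Phi=(r-H)\,w
\ee
solves \eqref{jac2} for every constant vector $w$, which means that
\be\label{U}
\mathcal{U}=(F'+2B)(r-H)^{-1}+B'\, .
\ee
Let us denote $S=r^2-H^2$, so that $(r-H)^{-1}=(r+H)S^{-1}$. The antisymmetric part of \eqref{U} is
$B'+(F'H+2rB)S^{-1}$, and it has to vanish. This condition integrates to
\be\label{C}
SB+FH=C\, ,
\ee
where $C$ is a constant antisymmetric matrix that commutes with $H$.

We now let $w$ in \eqref{zero} be an arbitrary function of $v$ and $r$. Substituting \eqref{zero}
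and \eqref{U} into \eqref{jac2}, multiplying by $r+H$, and using \eqref{C}, we obtain
\be
(FSw')'+2Cw'+2S\dot w'+2(r+H)\dot w=0\, .
\ee
The only matrices left are the constant commuting matrices $H$ and $C$. The normal space splits into
$n-1$ planes that are invariant under both, and an extra line if $\epsilon=1$. We identify each
plane with $\mathbb{C}$ so that $H=ix_\mu$ with $x_\mu\ge0$, and $C=ic_\mu$. This gives our second
result. \emph{The perturbations of a principal Killing string decouple into $n-1$ complex fields
$w_\mu$, which obey}
\be\label{master}
(\Delta_\mu w_\mu')'+2ic_\mu w_\mu'+2S_\mu\dot w_\mu'+2(r+ix_\mu)\dot w_\mu=0\hh
S_\mu=r^2+x_\mu^2\hh \Delta_\mu=S_\mu F\, .
\ee
\emph{In odd dimensions there is in addition one real field, which obeys the same equation with
$x=c=0$.} We refer to these fields as polarizations and mostly omit the index $\mu$. The physical
displacement is $\Phi=\rho w$, where $\rho=r-ix$.

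In a non-degenerate Kerr--NUT--(A)dS metric $F$ is a function of the coordinates $(r,x_\mu)$, and
\be\label{cmu}
c_\mu=\tfrac12\,\partial\Delta_\mu/\partial x_\mu\, .
\ee
To see this, let $\ts h\cdot\ts m=ix_\mu\ts m$ with $(\ts m,\bar{\ts m})=1$. Then
$\nabla_{\ts m}\ts\xi=iA\,\ts m$, where $iA$ is the value of $B$ on the plane in question. By
\eqref{pt}, $i\nabla_{\ts m}x_\mu=(\ts\xi,\ts m)$, while $\ts m$ annihilates $r$ and the other
$x_\nu$. Hence $\nabla_{\ts m}F=-2(\ts\xi,\nabla_{\ts m}\ts\xi)=2A\,\nabla_{\ts m}x_\mu$, that is,
$2A=\partial F/\partial x_\mu$. Together with \eqref{C} this gives \eqref{cmu}.

As a check, consider the Kerr metric, where $F=1-2Mr/S$ and $c=x=a\cos\theta$. Equations \eqref{U}
and \eqref{C} yield $A=x(1-F)/S$ and $\mathcal{U}=2Mr(r^2-3x^2)/S^3$. These are the potentials of
Ref.~\cite{FHL}, up to sign conventions.

\subsection{Modes}

From now on we assume that $F$ is analytic in $r$, has a simple zero at $r_E>0$, and is positive on
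the part of the string with $r>r_E$. The subscript $E$ denotes values at $r_E$. The line $r=r_E$ is
the horizon of the metric \eqref{ind}, so no perturbation emerges from $r<r_E$. For
$w\propto e^{-i\omega v}$ the master equation reads
\be\label{rad}
(\Delta w')'-2iKw'-2i\omega(r+ix)w=0\hh K=\omega S-c\, .
\ee
We also define
\be
\Omega=c/S_E\hh\text{so that}\qquad K_E=(\omega-\Omega)S_E\, .
\ee
The exponents of \eqref{rad} at $r_E$ are $0$ and $2iK_E/\Delta'_E$. For $\im\omega\ge0$ the second
one has non-positive real part. Hence there is exactly one solution that is smooth at $r_E$ and has
$w(r_E)=1$. It is holomorphic in $\omega$ in a neighborhood of the closed upper half plane. In what
follows $w$ denotes this solution.

The function $R=w\exp(-i\int K\,\dd r/\Delta)$ obeys
\be\label{Req}
(\Delta R')'+\frac{W}{\Delta}R=0\hh W=K^2+2x\omega\Delta\, .
\ee
For real $\omega$ one has $|R|=|w|$, and the flux $\im(\bar R\Delta R')$ is constant. Evaluating it
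at $r_E$ we find
\be\label{flux}
\im(\bar w\Delta w')-K|w|^2=(\Omega-\omega)S_E\, .
\ee

Let now $\im\omega>0$, and suppose that $R$ vanishes at the outer end of the string or decays
exponentially at infinity. Near $r_E$ it behaves as a power of $r-r_E$ whose exponent has positive
real part. We can thus multiply \eqref{Req} by $\bar R$ and integrate by parts:
\be
\omega^2\!\int\frac{S^2}{\Delta}|R|^2\dd r-2\omega\!\int\frac{cS-x\Delta}{\Delta}|R|^2\dd r
+\int\Big(\frac{c^2}{\Delta}|R|^2-\Delta|R'|^2\Big)\dd r=0\, .
\ee
This is a quadratic equation with real coefficients, and $\omega$ is a non-real root. Hence
$|\omega|^2$ is the ratio of the last integral to the first one. Since $S\ge S_E$, every growing
mode satisfies
\be\label{disc}
|\omega|<|\Omega|\, .
\ee
In particular, polarizations with $c=0$ have no growing modes.

\section{Infinite strings in Myers--Perry spacetimes}
\label{s4}

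\subsection{Myers--Perry black holes}

Consider a Myers--Perry black hole \cite{MP} in $D\ge5$ with mass parameter $\mathcal{M}$ and
rotation parameters $a_1,\dots,a_m$, where $m=n-1+\epsilon$. Its horizon radius $r_+>0$ is the
largest root of
\be
V(r)\equiv r^{-1-\epsilon}\prod_{i=1}^m(r^2+a_i^2)=2\mathcal{M}\, .
\ee
The metric admits a tensor obeying \eqref{pt} with $\ts\xi=\partial_t$ \cite{FK,FKK}. A principal
Killing string has constant direction cosines $\mu_i$, with $\sum_{i=\epsilon}^m\mu_i^2=1$
\cite{FS,BF}. If one puts $a_0=0$, the standard relation between the $\mu_i$ and the eigenvalues
$x_\nu$ \cite{FKK} is the polynomial identity
\be\label{xs}
\prod_{\nu=1}^{n-1}(\lambda+x_\nu^2)=\prod_{i=\epsilon}^m(\lambda+a_i^2)\,
\sum_{j=\epsilon}^m\frac{\mu_j^2}{\lambda+a_j^2}\, ,
\ee
and one has
\be\label{FMP}
f\equiv1-F=\frac{2\mathcal{M}\,r^{1-\epsilon}}{\prod_\nu(r^2+x_\nu^2)}\, .
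\ee
By continuity these formulas also hold for equal or vanishing $a_i$. Let
$\alpha_1\le\dots\le\alpha_n$ be the numbers $|a_\epsilon|,\dots,|a_m|$ in increasing order.
Equation \eqref{xs} implies $\alpha_\nu\le x_\nu\le\alpha_{\nu+1}$ and $f\ge2\mathcal{M}/V$. Thus
the largest zero of $F$ satisfies $r_E\ge r_+$. The surface gravity $\kappa=F'(r_E)/2$ of the
worldsheet, which we assume to be positive, is given by
\be\label{kap}
2\kappa r_E=\sum_{\nu=1}^{n-1}t_\nu-1+\epsilon\hh t_\nu=\frac{2r_E^2}{r_E^2+x_\nu^2}\, .
\ee

At infinity $F\to1$ and $B=O(r^{2-D})$, so \eqref{C} gives $C=H$. For every polarization we then
have
\be
c=x\hh \Omega=\frac{x}{r_E^2+x^2}\hh \Delta=S-b\hh b\equiv Sf\, .
\ee
For the polarization $\mu$ the factor $S_\mu$ cancels in $b$. The function $1/b$ is then a
combination of the powers $r^{2j-1+\epsilon}$, $j\ge0$, with non-negative coefficients. In
particular, $1/b$ is convex for $r>0$.

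\subsection{Superradiance and the stability criterion}

For $\omega\neq0$ Eq.~\eqref{rad} has an irregular singular point of rank one at infinity. Since
$f=O(r^{-2})$, the standard theory \cite{Olver} gives two solutions with $\Phi\sim1$ and
$\Phi\sim e^{2i\omega r}$. They describe incoming and outgoing waves. Let $a_{\rm in}$ and
$a_{\rm out}$ be their coefficients in $\Phi=\rho w$. A \emph{mode} is a solution with
$a_{\rm in}=0$. We call a polarization \emph{mode stable} if it has no modes with $\im\omega\ge0$,
$\omega\ne0$. (At $\omega=0$ one has $w=1$, which is just a rotation to a neighboring principal
Killing string.)

A convenient expression for $a_{\rm in}$ is obtained from the function
\be\label{jdef}
j=(1-2i\omega\rho)\,w+F\rho\,w'=F\Phi'+\Big(\frac f\rho-2i\omega\Big)\Phi\, .
\ee
Using $\Delta w'=\bar\rho\,F\rho w'$ and \eqref{rad} one finds $j'=f\,(\rho/\bar\rho)\,w'$.
Therefore
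\be\label{jost}
\JJ(\omega)\equiv\lim_{r\to\infty}j=1-2i\omega\rho_E+\int_{r_E}^\infty f\,\frac{\rho}{\bar\rho}\,w'\,\dd r\, .
\ee
The integral converges uniformly on bounded subsets of $\im\omega\ge0$. To check this, fix
$r_1>r_E$ and let $N(r)=|\Phi(r_1)|+\max_{[r_1,r]}|j|$. The second form of \eqref{jdef} gives
$F|\Phi|'\le|j|+f|\Phi|/r$, so that $|\Phi|\le\text{const}\;rN$. The first form then gives
$|w'|\le\text{const}\;N$, and hence $|j'|\le\text{const}\;N/r^2$. By Gr\"onwall's inequality $N$ is
bounded, and the claim follows. The constants are locally uniform in the parameters of the equation.

Thus $\JJ$ is holomorphic for $\im\omega>0$, continuous up to the real axis, and continuous in the
parameters. One has $\JJ(0)=1$, and $\JJ=-2i\omega a_{\rm in}$ for $\omega\neq0$. The modes are the
zeros of $\JJ$.

For real $\omega\neq0$ the flux relation \eqref{flux}, evaluated at infinity, reads
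$\omega(|a_{\rm out}|^2-|a_{\rm in}|^2)=(\Omega-\omega)S_E$. Hence
\be\label{gain}
\left|\frac{a_{\rm out}}{a_{\rm in}}\right|^2=1+\frac{4\omega(\Omega-\omega)S_E}{|\JJ(\omega)|^2}\, .
\ee
Waves are amplified precisely when $0<\omega<\Omega$, and this is the only interval where a real
mode could exist. Equation \eqref{gain} is the exact higher-dimensional counterpart of the gain
$16M^2\omega(\Omega_{\rm BH}\cos\theta-\omega)$ found in Ref.~\cite{XLGV}. Together with
\eqref{disc} it shows that polarizations with $x=0$ are mode stable.

For $x\neq0$ the flux has the wrong sign and another argument is needed. In the next three
subsections we prove the following statement. \emph{The polarization $\mu$ is mode stable if $D=5$,
or if $D\ge6$ and}
\be\label{crit}
2\kappa r_E\ge\max(1,t_\mu)\, .
\ee

\subsection{Absence of real modes}
\label{real}

Let $x>0$ and $0<\omega<\Omega$, and let \eqref{crit} hold. We use units with $r_E=1$ and denote
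$Z=|\rho_E|=\sqrt{1+x^2}$. Then $b_E=Z^2$, $t_\mu=2/Z^2$, and $2\kappa=t_\mu-b'_E/b_E$. Condition
\eqref{crit} takes the form
\be\label{pcond}
-b'_E/b_E\ge p\equiv\max\left(0,1-2/Z^2\right)\, .
\ee
Because $1/b$ is convex, this implies that for $r\ge1$
\be\label{bb}
b'\le0\hh Z^2/b\ge1+p\,(r-1)\, .
\ee
We shall show that the integral in \eqref{jost} is too small to cancel the term in front of it.

First we prove that $|w|\le1$. The function $W=\omega^2S^2-2x\omega b+x^2$ in \eqref{Req} has
$W'>0$ and $W(1)=K_E^2$. Let us define
\be
G=|\Delta w'-iKw|^2+W(|w|^2-1)-K_E^2\, .
\ee
Then $G(1)=0$, and \eqref{Req} gives $G'=W'(|w|^2-1)$. By \eqref{flux},
$|\Delta w'-iKw|\,|w|\ge|K_E|$. Hence
\be\label{Gl}
G\ge(|w|^2-1)(W-K_E^2)\qquad\text{wherever }|w|\ge1\, .
\ee
Suppose that $|w|>1$ somewhere. Then there is a point $r_2$ where $|w|>1$ and where $|w|$ attains
its maximum over $[1,r_2]$. Integrating $G'$ from $1$ to $r_2$ one finds that
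$G<(|w|^2-1)(W-K_E^2)$ at $r_2$, which contradicts \eqref{Gl}.

Next, the function $g=\Delta w'$ vanishes at $r=1$ and obeys $g'=2iKg/\Delta+2i\omega\bar\rho w$.
The first term only changes the phase of $g$. Since $|w|\le1$ and $|\rho|$ is convex,
\be
|g|\le2\omega\int_1^r|\rho|\,\dd r\le\omega\,(r-1)(|\rho|+Z)\, .
\ee
On the other hand, \eqref{bb} gives $F/f=S/b-1\ge(r-1)(r+1+pS)/Z^2$. We insert both estimates in
\eqref{jost}, where $f|w'|=(f/F)|g|/S$, and obtain
\be\label{Jb}
\frac{|\JJ|}{2\omega}\ge\sqrt{\Big(\frac1{2\omega}-x\Big)^2+1}\;-\;I\hh
I=\frac{Z^2}{2}\int_1^\infty\frac{(|\rho|+Z)\,\dd r}{S\,(r+1+pS)}\, .
\ee

To estimate $I$ we need two elementary integrals,
\begin{align}
I_1&=Z^2\int_1^\infty\frac{\dd r}{|\rho|^3}=\frac{Z}{Z+1}<1\, ,\\
I_2&=\int_1^\infty\frac{(|\rho|+Z)\,\dd r}{S\,(r+1)}
=\frac1Z\left[\ln\frac{Z(Z+1)}{2}+\frac{\arctan x}{x}\right]\, .
\end{align}
The function $\ln[Z(Z+1)/2]-Z$ has its maximum at $Z=(1+\sqrt5)/2$, where it is less than
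$-0.86<-\pi/4$. For $x\ge1$ one has $\arctan(x)/x\le\pi/4$, and therefore $I_2<1$.

Let $x\ge1$. Then $1-p=2/Z^2$, so that $(r+1+pS)/Z^2=(1-p)(r+1)/2+pS/Z^2$. The convexity of
$u\mapsto1/u$ and the inequality $Z\le|\rho|$ give
\be
I\le(1-p)I_2+pI_1<1\, .
\ee
The square root in \eqref{Jb} is at least $1$, hence $\JJ\ne0$.

Let $x\le1$. Then $p=0$ and $I=Z^2I_2/2$. The integrand of $xI_2$ contains the combination
$(x/|\rho|)(1+Z/|\rho|)$, which increases with $x$ for every $r\ge1$. Thus $xI_2$ does not exceed
its value at $x=1$, and $I<Z^2/(2x)$. Since $\omega<\Omega=x/Z^2$, we have
$1/(2\omega)-x>(1-x^2)/(2x)\ge0$. The square root in \eqref{Jb} therefore exceeds $Z^2/(2x)$, and
again $\JJ\neq0$.

\subsection{Five dimensions}
\label{five}

For $D=5$ no restriction on the parameters is required. Here $b$ is constant and $\Delta=r^2-r_E^2$,
so the only finite singular points of \eqref{rad} are $\pm r_E$. Suppose that $w$ is a mode with
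$\omega>0$. Being regular at $r_E$, it is analytic in the complex $r$ plane cut along
$(-\infty,-r_E]$. It is also a multiple of the outgoing solution, for which
\be\label{sector}
w\sim\text{const}\;e^{2i\omega r}/r
\ee
holds uniformly in closed subsectors of $-\pi<\arg r<2\pi$ (Ref.~\cite{Olver}, Ch.~7). Up to a
factor, this is the only solution that decays exponentially along the positive imaginary axis.

The function $w^*(r)=\overline{w(-\bar r)}$ also solves \eqref{rad} and decays exponentially along
this axis. Hence it is a multiple of $w$. But $w^*$ is analytic in the plane cut along
$[r_E,\infty)$, so $w$ is an entire function. By \eqref{sector}, the entire function
$e^{-2i\omega r}w$ tends to zero uniformly in all directions, and it vanishes by Liouville's
theorem. This contradicts $w(r_E)=1$.

\subsection{Absence of growing modes}

We now pass from the real axis to the upper half plane by a continuity argument of the type that is
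familiar from the Kerr stability problem \cite{HW}. Let us deform the radial equation, keeping $r_E$
fixed, by
\be
x\to\lambda x\hh b(r)\to\frac{r_E^2+\lambda^2x^2}{r_E^2+x^2}\,b(r)\hh 0\le\lambda\le1\, .
\ee
The deformed equation does not have to come from a metric. The proof in Sec.~\ref{real} used only
the relation $b_E=S_E$, the convexity of $1/b$, and \eqref{pcond}. All three are preserved, because
$b'_E/b_E$ is unchanged and $p$ does not increase when $x$ is reduced. The proof in Sec.~\ref{five}
used only that $b$ is constant, which is preserved too.

Hence $\JJ$ has no real zeros for any $\lambda$. By \eqref{disc} its zeros in the upper half plane
satisfy $|\omega|<\Omega\le1/(2r_E)$. The winding number of $\JJ$ along the boundary of the half
disc $|\omega|\le1/r_E$, $\im\omega\ge0$, counts these zeros and is independent of $\lambda$. For
$\lambda=0$ there are none. Thus there are none for $\lambda=1$, which completes the proof.

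\subsection{Range of the rotation parameters}

Condition \eqref{crit} refers to one polarization of one string. It implies the following statement
about the black hole. \emph{All polarizations of all infinite principal Killing strings are mode
stable in each of these cases:}
\begin{itemize}
\item[(a)] $D=5$;
\item[(b)] $D\ge6$, and at least two of $a_1,\dots,a_m$ satisfy $|a_i|\le r_+$;
\item[(c)] $D\ge6$ is even, and at least one of $a_1,\dots,a_m$ vanishes;
\item[(d)] $D$ is odd, and $|a_i|\ge r_+$ for all $i$.
\end{itemize}
In (b) and (c) the remaining rotation parameters are arbitrary.

Case (a) was proved above; there $2\kappa r_E=t_1>0$. For the others we use \eqref{kap},
$x_\nu\le\alpha_{\nu+1}$, and $r_E\ge r_+$. In odd dimensions $2\kappa r_E=\sum_\nu t_\nu\ge t_\mu$,
so \eqref{crit} reduces to $\sum_\nu t_\nu\ge1$. In case (b) this holds because $t_1\ge1$. In case
(d) we use $V'(r_+)\ge0$, which reads $\sum_{i=1}^n2r_+^2/(r_+^2+\alpha_i^2)\ge2$ and gives
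\be
\sum_\nu t_\nu\ge2-\frac{2r_+^2}{r_+^2+\alpha_1^2}\ge1\, .
\ee
In even dimensions $2\kappa r_E=\sum_\nu t_\nu-1$. In case (b) one has $t_1,t_2\ge1$, and
\eqref{crit} follows for every $\mu$. In case (c) one has $x_1=0$ and $t_1=2$. Hence $\kappa>0$, and
$2\kappa r_E\ge1+t_\mu$ for every $\mu$ with $x_\mu\ne0$.

The list includes the singly spinning black holes in all $D\ge5$, with no bound on the spin when
$D\ge6$. It also includes the equally spinning black holes in all odd dimensions, up to and
including extremality.

\section{Strings of finite length}
\label{s5}

To justify the test string approximation, Ref.~\cite{BF} considers a string of finite length whose
end is kept in place by an external force. A fixed end reflects the amplified waves, as the mirror
does in the black hole bomb \cite{PT}; the analogous effect for loops was discussed in
Ref.~\cite{XLGV}. The master equation allows us to find exactly when an instability sets in.

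We return to the general metric of Sec.~\ref{s3} and impose $w=0$ at $r=r_0>r_E$. Let $R_0$ be the
solution of \eqref{Req} at $\omega=\Omega$ that is regular at $r_E$:
\be\label{R0}
(\Delta R_0')'+\left[\frac{\Omega^2(r^2-r_E^2)^2}{\Delta}+2x\Omega\right]R_0=0\hh R_0(r_E)=1\, .
\ee
It is real and differs from $w(r;\Omega)$ by a phase. We claim that \emph{for each polarization the
number of growing modes, counted with multiplicity, equals the number of zeros of $R_0$ in the
interval $r_E<r<r_0$.} As in the construction of growing massive scalar modes in Ref.~\cite{SR}, the
idea is to follow a mode as it crosses the real axis at the superradiant threshold.

The growing modes are the zeros of $\omega\mapsto w(r_0;\omega)$ in the upper half plane. By
\eqref{disc} they lie in a bounded region that does not depend on $r_0$. For $r_0$ close to $r_E$
there are none, because $w(r_0;\omega)\to1$ uniformly in this region. As $r_0$ increases, their
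number can change only when a zero lies on the real axis. By \eqref{flux} this requires
$\omega=\Omega$, and hence $R_0(r_0)=0$.

At such a point we differentiate \eqref{flux} with respect to real $\omega$. Since $w=0$ there, we
get
\be
\Delta\,\im\left(w'\,\overline{\partial_\omega w}\right)=-S_E\, .
\ee
In particular $\partial_\omega w\neq0$. The zero is thus simple and moves according to
$\dd\omega/\dd r_0=-w'/\partial_\omega w$, so that
\be
\im\frac{\dd\omega}{\dd r_0}=\frac{S_E}{\Delta\,|\partial_\omega w|^2}>0\, .
\ee
Each time $r_0$ passes a zero of $R_0$, exactly one mode enters the upper half plane, and none ever
leaves it. This proves the claim.

In the Myers--Perry geometry the count leads to an explicit bound. Let $x>0$. The coefficient in the
square brackets of \eqref{R0} is $K^2/\Delta+2x\Omega$, and $\Delta<S$. If $\Delta$ is replaced by
$S$, the equation becomes
\be
(Su')'+(\Omega^2S+x^2/S)\,u=0\, ,
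\ee
with the solution $u=\sin[\Omega(r-r_E)]/\sqrt S$. By the Sturm--Picone comparison theorem $R_0$ has
a zero strictly between any two consecutive zeros of $u$. This includes the first interval, because
$R_0$ is regular and non-zero at $r_E$. The polarization $\mu$ therefore has at least
$\lfloor\Omega_\mu(r_0-r_E)/\pi\rfloor$ growing modes. In particular, the string is unstable as soon
as
\be\label{len}
r_0-r_E\ge\frac{\pi\,(r_E^2+x_\mu^2)}{x_\mu}
\ee
for some $\mu$ with $x_\mu\neq0$. If all $x_\mu$ vanish, there are no growing modes for any length.

\section{Discussion}
\label{s6}

The principal tensor does more than generate the stationary strings of Ref.~\cite{BF}. It singles
them out among all stationary strings that cross the ergosurface, and it separates their
time-dependent perturbations. The reason for the separation is geometrical. The strings foliate the
spacetime, the neighboring leaves determine the potential in the perturbation equation, and the
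principal tensor has constant components in the normal frame. Neither the Einstein equations nor the
explicit form of the metric enter this argument.

Each eigenplane of the principal tensor has its own superradiant threshold $\Omega_\mu$, and the
effect of the amplification depends on the outer boundary condition. For the Myers--Perry black
holes listed in Sec.~\ref{s4}, an infinite string has no growing or real-frequency modes. If the end
of the same string is held fixed, Eq.~\eqref{len} shows that it is unstable once it is long enough,
however slow the rotation, unless all $x_\mu$ vanish. The assumption of a stationary captured string
is thus supported in the first case and fails for long strings in the second.

Let us state what has not been proved. Our results concern modes of a test string on a fixed
background. They include neither decay estimates nor non-linear stability, and they say nothing
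about the stability of the black hole itself. We have not treated strings that end on the anti-de
Sitter boundary. Finally, cases (a)--(d) leave out two families of Myers--Perry black holes. In odd
$D\ge7$ these are the black holes with exactly one $|a_i|$ below $r_+$ and all others above it. In
even $D\ge6$ they are those with all $a_i\ne0$ and at most one $|a_i|\le r_+$. For these black holes
every polarization that satisfies \eqref{crit} is still mode stable, but we have neither proved nor
disproved the stability of the others. By \eqref{disc} and \eqref{jost}, the question is reduced to
locating the zeros of one function in a bounded half disc.

\begin{thebibliography}{99}

\bibitem{FS} V.~P.~Frolov and K.~A.~Stevens, ``Stationary strings near a higher-dimensional rotating
black hole,'' Phys. Rev. D {\bf 70}, 044035 (2004), arXiv:gr-qc/0404035.

\bibitem{BF} J.~Boos and V.~P.~Frolov, ``Principal Killing strings in higher-dimensional
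Kerr--NUT--(A)dS spacetimes,'' Phys. Rev. D {\bf 97}, 084015 (2018), arXiv:1801.00122.

\bibitem{Ovch} S.~G.~Ovchinnikov, ``Anisotropic drag force in finite-density QGP from charged
rotating 5D black holes,'' arXiv:2604.20498.

\bibitem{FKK} V.~P.~Frolov, P.~Krtou\v{s}, and D.~Kubiz\v{n}\'ak, ``Black holes, hidden symmetries,
and complete integrability,'' Living Rev. Relativ. {\bf 20}, 6 (2017), arXiv:1705.05482.

\bibitem{KF} D.~Kubiz\v{n}\'ak and V.~P.~Frolov, ``Stationary strings and branes in the
higher-dimensional Kerr--NUT--(A)dS spacetimes,'' JHEP {\bf 02} (2008) 007, arXiv:0711.2300.

\bibitem{FHL} V.~P.~Frolov, S.~Hendy, and A.~L.~Larsen, ``How to create a 2-D black hole,''
Phys. Rev. D {\bf 54}, 5093 (1996), arXiv:hep-th/9510231.

\bibitem{XLGV} H.~Xing, Y.~Levin, A.~Gruzinov, and A.~Vilenkin, ``Spinning black holes as cosmic
string factories,'' Phys. Rev. D {\bf 103}, 083019 (2021), arXiv:2011.00654.

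\bibitem{LF} A.~L.~Larsen and V.~P.~Frolov, ``Propagation of perturbations along strings,''
Nucl. Phys. B {\bf 414}, 129 (1994).

\bibitem{Guven} J.~Guven, ``Perturbations of a topological defect as a theory of coupled scalar
fields in curved space interacting with an external vector potential,'' Phys. Rev. D {\bf 48}, 5562
(1993).

\bibitem{KFKC} D.~Kubiz\v{n}\'ak, V.~P.~Frolov, P.~Krtou\v{s}, and P.~Connell,
``Parallel-propagated frame along null geodesics in higher-dimensional black hole spacetimes,''
Phys. Rev. D {\bf 79}, 024018 (2009), arXiv:0811.0012.

\bibitem{MP} R.~C.~Myers and M.~J.~Perry, ``Black holes in higher dimensional space-times,''
Ann. Phys. (N.Y.) {\bf 172}, 304 (1986).

\bibitem{FK} V.~P.~Frolov and D.~Kubiz\v{n}\'ak, ``Hidden symmetries of higher-dimensional rotating
black holes,'' Phys. Rev. Lett. {\bf 98}, 011101 (2007).

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York,
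1974).

\bibitem{HW} J.~B.~Hartle and D.~C.~Wilkins, ``Analytic properties of the Teukolsky equation,''
Commun. Math. Phys. {\bf 38}, 47 (1974).

\bibitem{PT} W.~H.~Press and S.~A.~Teukolsky, ``Floating orbits, superradiant scattering and the
black-hole bomb,'' Nature {\bf 238}, 211 (1972).

\bibitem{SR} Y.~Shlapentokh-Rothman, ``Exponentially growing finite energy solutions for the
Klein--Gordon equation on sub-extremal Kerr spacetimes,'' Commun. Math. Phys. {\bf 329}, 859 (2014).

\end{thebibliography}

\end{document}
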